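\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Db}{D^{\mathrm b}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cPic}{\overline{\Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
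\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Abelian-like surfaces and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study projective surfaces that have trivial dualizing sheaf and a smooth
$2$-dimensional Picard scheme, and that are regular or admit a regular twisted
form. They need not be geometrically normal.
We prove that every such surface is an equivariant compactification of a torsor
under a commutative algebraic group, that it has a dual surface of the same kind,
and that biduality and Fourier--Mukai duality hold.
Non-smooth examples exist exactly in characteristics $2$, $3$, and $5$.
Matsumoto's coverings of inseparable Kummer surfaces belong to this class, and
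for an even set of $16$ nodes his lattice condition is equivalent to the
smoothness of the Picard scheme of the covering.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Over an algebraically closed field, a smooth projective surface with trivial
canonical bundle and $2$-dimensional Picard scheme is an abelian surface
\cite{BM77}.
In positive characteristic one also has to understand varieties that are regular
but not smooth, because they occur as generic fibers of morphisms between smooth
varieties.
For curves the answer is classical \cite{Tat52, BM76}.
A regular, geometrically integral projective curve with trivial dualizing sheaf
compactifies a torsor under its Picard variety.
It is either smooth or quasi-elliptic, and the second case occurs only in
characteristics $2$ and $3$.

Examples suggest a similar picture in dimension $2$.
Extending a construction of Kondo--Schr\"oer \cite{KS21}, Matsumoto \cite{Mat24}
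attached to each \emph{inseparable Kummer surface} in characteristic $2$ a
non-normal rational surface $A$ with $\omega_A \cong \cO_A$ and
$h^i(\cO_A) = 1, 2, 1$.
From explicit equations he found that the smooth locus $A^{\sm}$ has a group
structure.
This raises three questions.
Is a group law forced by the invariants of the surface?
Does the duality theory of abelian surfaces survive?
In which characteristics do such surfaces exist?

\subsection{Main idea}

We call a geometrically integral projective surface $A$ \emph{abelian-like} if
$\omega_A \cong \cO_A$, its Picard scheme is smooth of dimension $2$, and some
twisted form of $A$ is regular (Definition \ref{def:abelian-like}).

The Albanese map gives no information when $A$ is rational.
We replace it by the map to a double dual.
Let $\hat{A}$ be the closure of $\Pic^0_A$ in the moduli space of torsion-free
sheaves of rank $1$.
By construction a group acts on $\hat{A}$ with an open orbit, so it is enough to
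identify $A$ with the dual of $\hat{A}$.

Over an algebraically closed field, the sheaves on the boundary of $\hat{A}$ have
infinite projective dimension, and Mukai's computation of their $\Ext$ groups
breaks down.
On a regular twisted form $X$, however, each closed point of $\hat{X}$ gives a
vector bundle on $X$, whose rank is the degree of the point.
Mukai's computation does apply to these bundles.
It shows that $\hat{X}$ is regular and derived equivalent to $X$, and biduality
follows.

\subsection{Results}

Let $A$ be an abelian-like surface over an arbitrary field.

Our main result (Theorem \ref{thm:duality}) is that $\hat{A}$ is again
abelian-like, that $G = \Pic^0_{\hat{A}}$ acts on $A$, and that $A^{\sm}$ is a
$G$-torsor.
After the choice of an origin in $A^{\sm}$, the dual of $\hat{A}$ is $A$, and the
Poincar\'e sheaf induces an equivalence $\Db(\hat{A}) \cong \Db(A)$.

In characteristic $p$, the group $G$ is geometrically an extension of an abelian
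variety by a unipotent group, say of dimension $u$.
We prove (Theorem \ref{thm:characteristic}) that
\[ p - 1 \ \text{ divides } \ 2u, \]
and that every pair $(p, u)$ with $u \in \{1, 2\}$ satisfying this condition
occurs.
Thus $A$ is a torsor under an abelian surface if $p \geq 7$, and there are
non-smooth examples for $p = 2, 3, 5$.
We deduce a birational characterization of these surfaces over any field
(Corollary \ref{cor:birational}).

We then show that Matsumoto's coverings, of all five types, are abelian-like in
our sense (Theorem \ref{thm:coverings}).
So their smooth loci carry an intrinsic group law whose translations extend to the
whole surface.
Finally, take $16$ disjoint smooth rational curves on a supersingular K3 surface
in characteristic $2$, with sum divisible by $2$.
They form a Kummer structure if and only if the associated $\mu_2$-covering has
smooth Picard scheme, and in that case there is a dual inseparable Kummer surface
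(Theorem \ref{thm:Kummer}).

\subsection{Relations with earlier works}

Section \ref{sec:duality} adapts the method of Mukai \cite{Muk81, Muk87} and
Bridgeland \cite{Bri99}.
The idea of treating sheaves on singular fibers through a regular total space is
taken from Bridgeland--Maciocia \cite{BrM02}, who work with complex threefolds;
see also Sawon \cite{Saw08}.
Fourier--Mukai duality is known for singular curves of genus one \cite{BK06} and
for compactified Jacobians of integral curves with planar singularities
\cite{Ari13}.
In those cases the group is given in advance, whereas here it is a conclusion.
Fourier--Mukai partners of non-smooth schemes over general fields are discussed
in \cite{GL26}.

Baudin--Martin \cite{BaM26} extended Enriques' characterization of abelian
surfaces by plurigenera to smooth surfaces in characteristic $\geq 7$.
Chen--Wang--Zhang \cite{CWZ26} study effective nonvanishing for regular
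$K$-trivial surfaces over imperfect fields.
Schr\"oer \cite{Sch22} classified regular curves of genus one, and we use his
technique of removing singularities by an infinitesimal twist.

Sections \ref{sec:duality} and \ref{sec:characteristic} are independent of
\cite{Mat24}.
In Section \ref{sec:Kummer} we use the equations found there to check that a
Picard scheme is smooth.

\subsection{Structure of this paper}

Section \ref{sec:preliminary} contains definitions and two lemmas.
In Section \ref{sec:duality} we prove duality and obtain the group structure.
In Section \ref{sec:characteristic} we determine the possible characteristics.
Section \ref{sec:Kummer} treats inseparable Kummer surfaces, and
Section \ref{sec:final} describes the limits of the results.

\section{Preliminaries} \label{sec:preliminary}

A \emph{surface} is a geometrically integral projective scheme of dimension $2$
over a field $K$.
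We write $\bar{K}$ for an algebraic closure and $\kappa(x)$ for the residue field
of a point $x$.
The bounded derived category of coherent sheaves is denoted by $\Db$, and the
unbounded derived category of quasi-coherent sheaves by $\Dqc$.
We abbreviate ``maximal Cohen--Macaulay'' to MCM.

\subsection{Abelian-like surfaces}

\begin{defn} \label{def:abelian-like}
A surface $A$ over $K$ is \emph{abelian-like} if the following hold.
\begin{enumerate}
\item $A$ is Gorenstein and $\omega_A \cong \cO_A$.
\item $h^1(\cO_A) = \dim \Pic_A = 2$. Equivalently, $\Pic_A$ is smooth of
dimension $2$.
\item $A$ has a \emph{regular twisted form}: there are fields
$K \subset K' \subset L$ and a regular surface $X$ over $K'$ with
$X_L \cong A_L$.
\end{enumerate}
\end{defn}

Condition (3) is automatic if $A$ is regular.
Conditions (1) and (2) are insensitive to field extensions, and they imply
$\chi(\cO_A) = 0$.
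Separable algebraic extensions preserve regularity, so in (3) we may take $K'$
separably closed and $L$ algebraically closed.

For regular surfaces we freely use elimination of indeterminacies, factorization
into blow-ups of closed points, and Castelnuovo's criterion \cite{Lip69}.
Such a blow-up $\rho$ satisfies $R\rho_* \cO = \cO$.
Hence it changes neither $H^i(\cO)$ nor the formal Picard group, and in particular
it preserves $\dim \Pic$.

\subsection{Compactified Picard schemes}

We use the following theorem of Altman--Kleiman
\cite[Theorems 3.1 and 3.4]{AK79}.

\begin{prop}
Let $Y$ be a surface over $K$.
The \'etale sheaf associated with the functor of flat families of torsion-free
sheaves of rank $1$ on $Y$ is represented by a disjoint union $\cPic_Y$ of
projective $K$-schemes.
If $Y^{\sm}(K) \neq \emptyset$, then there is a universal sheaf.
\end{prop}

The Picard scheme $\Pic_Y$ is open in $\cPic_Y$ and acts on it by tensor product.

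\begin{defn}
The \emph{dual} $\hat{A}$ of an abelian-like surface $A$ is the schematic closure
of $\Pic^0_A$ in $\cPic_A$.
A \emph{Poincar\'e sheaf} $\cP$ is a universal sheaf on $A \times \hat{A}$.
\end{defn}

The dual is a surface, its formation commutes with field extensions, and
$\hat{A} \cap \Pic_A = \Pic^0_A$.
The group $\Pic^0_A$ acts on it.
A Poincar\'e sheaf is unique up to a line bundle on $\hat{A}$, and its fibers
$\cP_z$, for $z \in \hat{A}$, have the Hilbert polynomial of $\cO_A$.

\begin{lem} \label{lem:rank one}
Let $A$ be abelian-like over an algebraically closed field $K$, and let
$z, z' \in \hat{A}(K)$.
Then $\Hom(\cP_z, \cP_{z'})$ is $K$ if $z = z'$ and $0$ otherwise.
Moreover, $\cP_z$ is MCM.
\end{lem}

\begin{proof}
A nonzero map $\cP_z \to \cP_{z'}$ is injective, and it is then bijective because
the Hilbert polynomials agree. This gives the first assertion.

Let $F = \cP_z^{\vee\vee}$, which is MCM.
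Finitely generated torsion-free modules over Gorenstein rings of dimension
$\leq 1$ are reflexive.
Hence $F/\cP_z$ has finite length $l$, and $\chi(F) = l$.
Suppose $l > 0$.
By Serre duality there is a nonzero, hence injective, map $F \to \cO_A$ or
$\cO_A \to F$.
The first is excluded by the Hilbert polynomials.
The second has cokernel of length $l$, which is impossible since $F$ is
torsion-free and $\cO_A$ has depth $2$ at closed points.
\end{proof}

\subsection{Integral functors and field extensions}

Let $Y$ and $Y'$ be projective $K$-schemes, and let $\cK$ be a coherent sheaf on
$Y \times Y'$ that is flat over both factors.
Put $\Phi_{\cK}(F) = R\pr_{Y' *}(\cK \otimes^{\mathrm L} \pr_Y^* F)$.
This functor commutes with direct sums and preserves perfect complexes.

\begin{lem} \label{lem:base change}
The functor $\Phi_{\cK}$ is an equivalence on perfect complexes if and only if it
is an equivalence on $\Dqc$, and it is then an equivalence on $\Db$.
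For any field extension $L/K$, these conditions hold for $\cK$ if and only if they
hold for $\cK_L$.
\end{lem}

\begin{proof}
Let $T$ be a perfect complex generating $\Dqc(Y)$.
By the usual d\'evissage, $\Phi = \Phi_{\cK}$ is an equivalence on $\Dqc$ if and
only if
\begin{itemize}
\item[(a)] $\Ext^*(T, T) \to \Ext^*(\Phi T, \Phi T)$ is bijective, and
\item[(b)] $\Phi T$ generates $\Dqc(Y')$.
\end{itemize}
Both hold if $\Phi$ is an equivalence on perfect complexes.
Conversely, an equivalence on $\Dqc$ preserves the compact objects, which are the
perfect complexes.
It also preserves $\Db$, which consists of the objects $F$ such that
$\bigoplus_i \Ext^i(E, F)$ is finite-dimensional for every perfect $E$.
(To see this, push $F$ forward to a projective space and use Beilinson's
resolution.)

For $E$ perfect we have $\Ext^*(E_L, F_L) = \Ext^*(E, F) \otimes_K L$ and
$\Ext^*(E_L, F') = \Ext^*(E, q_* F')$, where $q$ is the projection from the base
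change to $L$.
As $q$ is affine and faithfully flat, $E$ is a generator if and only if $E_L$ is.
So (a) and (b) are insensitive to field extensions.
\end{proof}

\section{Duality and group structure} \label{sec:duality}

\begin{thm} \label{thm:duality}
Let $A$ be an abelian-like surface over a field $K$.
\begin{enumerate}
\item \label{item:dual}
$\hat{A}$ is abelian-like and $\hat{A}^{\sm} = \Pic^0_A$.
If $A$ is regular, then so is $\hat{A}$.
\item \label{item:group}
The smooth connected commutative group $G = \Pic^0_{\hat{A}}$ acts canonically on
$A$, and $A^{\sm}$ is a $G$-torsor.
\end{enumerate}
Suppose moreover that $x_0 \in A^{\sm}(K)$.
\begin{enumerate}
\setcounter{enumi}{2}
\item \label{item:FM}
A Poincar\'e sheaf $\cP$ is MCM, flat over both factors, and invertible on
$A^{\sm} \times \hat{A}$.
The functor $\Phi_{\cP} \colon \Db(\hat{A}) \to \Db(A)$ is an equivalence.
\item \label{item:bidual}
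Normalize $\cP$ to be trivial on $\{x_0\} \times \hat{A}$.
Then $\cQ = \sHom(\cP, \cO)$, viewed as a family of sheaves on $\hat{A}$, defines
an isomorphism $\iota$ from $A$ to the dual of $\hat{A}$.
It maps $A^{\sm}$ onto $G$ and $x_0$ to $0$.
\end{enumerate}
\end{thm}

In Sections \ref{subsec:regularity}--\ref{subsec:biduality} we assume that $K$ is
separably closed and that $A = X$ is regular.
Then $X^{\sm}(K) \neq \emptyset$, so a Poincar\'e sheaf $\cP$ exists.
We write $M = \hat{X}$ and $P = \Pic^0_X$.

\subsection{Regularity of the dual} \label{subsec:regularity}

Since $\cP$ is flat over $M$, the functor
$F \mapsto \pr_{X *}(\cP \otimes \pr_M^* F)$ is exact on sheaves of finite length
on $M$.
For a closed point $m \in M$, let $E_m$ be the image of $\kappa(m)$.
It is the pushforward of $\cP_m$ from $X_{\kappa(m)}$ to $X$.
By Lemma \ref{lem:rank one} it is MCM, and hence locally free because $X$ is
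regular.
For closed points $m, n \in M$ we obtain maps
\[
\varphi^i \colon \Ext^i_M(\kappa(m), \kappa(n)) \to \Ext^i_X(E_m, E_n),
\]
compatible with Yoneda products.

\begin{lem} \label{lem:low degree}
$\varphi^0$ is bijective and $\varphi^1$ is injective.
\end{lem}

\begin{proof}
By flat base change it suffices to prove the corresponding statement for all pairs
of sheaves of finite length on $M_{\bar{K}}$.
By the long exact sequences and induction on the lengths, we may assume that both
have length $1$.
For $\Hom$ we then apply Lemma \ref{lem:rank one}.
For $\Ext^1$, the source vanishes unless the two sheaves are supported at the same
point $z$.
In that case the map is the Kodaira--Spencer map
$T_z M_{\bar{K}} \to \Ext^1(\cP_z, \cP_z)$.
It is injective because $M$ is a closed subscheme of $\cPic_X$.
\end{proof}

\begin{prop} \label{prop:regular}
The surface $M$ is regular, and $\varphi^i$ is bijective for all $i$, $m$, $n$.
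\end{prop}

\begin{proof}
Put $d_m = [\kappa(m) : K]$.
The Euler characteristics of $\cP_z$ and of $E_m^{\vee} \otimes \cP_z$ over
$\kappa(z)$ do not depend on $z \in M$, and $\cP_0 = \cO_X$.
Together with Serre duality this gives
\[
\sum_i (-1)^i \dim_K \Ext^i(E_m, E_n) = d_n \chi(E_m^{\vee}) = d_n \chi(E_m)
= d_n d_m \chi(\cO_X) = 0.
\]
Also $\Ext^2(E_m, E_n)$ is dual to $\Hom(E_n, E_m)$, and $\Ext^i(E_m, E_n) = 0$
for $i > 2$.
If $m \neq n$, Lemma \ref{lem:low degree} now shows that all $\Ext^i(E_m, E_n)$
vanish.
If $m = n$, it shows that these groups have dimensions $1, 2, 1$ over $\kappa(m)$
for $i = 0, 1, 2$.

The dimension of $\Ext^1_M(\kappa(m), \kappa(m))$ over $\kappa(m)$ is the
embedding dimension of the $2$-dimensional local ring $\cO_{M, m}$.
It is at most $2$ because $\varphi^1$ is injective.
Hence $\cO_{M, m}$ is regular and $\varphi^1$ is bijective.
It follows that the image of $\varphi^2$ contains all products of two elements of
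$\Ext^1(E_m, E_m)$.
By Serre duality some such product is nonzero.
Thus $\varphi^2$ is a nonzero linear map between $1$-dimensional
$\kappa(m)$-vector spaces.
For $i > 2$ both sides vanish.
\end{proof}

\subsection{The equivalence}

The sheaf $\cP$ is flat over the regular scheme $M$ and has MCM fibers.
So it is MCM on the Gorenstein scheme $X \times M$.
Therefore $R\sHom(\cP, \cO) = \cQ$, and $\cQ$ is MCM as well.
Since $X$ and $M$ are regular, $\cP$ and $\cQ$ are flat over both factors and have
MCM fibers \cite[Proposition 6.1.5]{EGA}.
They are invertible on $X^{\sm} \times M$ and on $X \times M^{\sm}$, because these
open subschemes are regular.

Consider $\Phi = \Phi_{\cP} \colon \Db(M) \to \Db(X)$ and
$\Psi = \Phi_{\cQ} \colon \Db(X) \to \Db(M)$.

\begin{prop} \label{prop:equivalence}
$\Phi$ and $\Psi$ are equivalences, and $\omega_M \cong \cO_M$.
\end{prop}

\begin{proof}
All objects of $\Db(X)$ and $\Db(M)$ are perfect.
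So these categories have Serre functors, namely $[2]$ and
$(- \otimes \omega_M)[2]$.
By Grothendieck duality, $\Psi(-) \otimes \omega_M [2]$ is right adjoint to
$\Phi$, and the Serre functors then provide a left adjoint.
The sheaves $\kappa(m)$ form a spanning class of $\Db(M)$.
An exact functor with both adjoints is fully faithful if it is bijective on all
$\Ext$ groups between members of a spanning class \cite[Theorem 2.3]{Bri99}.
Hence $\Phi$ is fully faithful by Proposition \ref{prop:regular}.

The image of $\Phi$ is an admissible subcategory.
Its left and right orthogonals coincide, since the Serre functor of $\Db(X)$ is a
shift.
As $X$ is connected, $\Db(X)$ is indecomposable \cite[Example 3.2]{Bri99}.
Therefore $\Phi$ is an equivalence, and so is $\Psi$.
Equivalences commute with Serre functors, so $\omega_M \cong \cO_M$.
\end{proof}

\subsection{Biduality} \label{subsec:biduality}

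Fix $x_0 \in X^{\sm}(K)$ and normalize $\cP$ as in
Theorem \ref{thm:duality}(\ref{item:bidual}).
The fibers of $\cQ$ over $X$ are MCM, and they are invertible on $P$.
So they are torsion-free of rank $1$, and $\cQ$ defines a morphism
$\iota \colon X \to \cPic_M$ with $\iota(x_0) = 0$.

\begin{prop} \label{prop:bidual}
The surface $M$ is abelian-like and $M^{\sm} = P$.
The morphism $\iota$ is an isomorphism onto $\hat{M}$, and
$\iota(X^{\sm}) = \Pic^0_M$.
\end{prop}

\begin{proof}
We have $\Psi(\kappa(x_0)) = \cO_M$.
Hence $H^1(M, \cO_M) \cong \Ext^1_X(\kappa(x_0), \kappa(x_0))$ has dimension $2$.

By Lemma \ref{lem:base change}, $\Psi$ remains an equivalence over $\bar{K}$.
There it sends the skyscraper sheaf at a point $x$ to $\cQ_x$.
So the sheaves $\cQ_x$ are pairwise non-isomorphic, and the maps
$T_x X_{\bar{K}} \to \Ext^1(\cQ_x, \cQ_x)$ are injective.
Since $\iota$ is proper, it is a closed immersion.

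The image of the connected scheme $X^{\sm}$ consists of line bundles and contains
$0$. Hence it lies in $G = \Pic^0_M$.
Thus $\dim G \geq 2 = h^1(\cO_M)$, and $G$ is smooth of dimension $2$.
With Propositions \ref{prop:regular} and \ref{prop:equivalence}, this shows that
$M$ is abelian-like.
The integral surface $\iota(X)$ is contained in $\hat{M}$, so it equals $\hat{M}$.
As $G$ is smooth and open in $\hat{M}$, we also have $G \subset \iota(X^{\sm})$.

Finally, $\cP$ is invertible on $X \times M^{\sm}$.
So $M^{\sm} \subset M \cap \Pic_X = P$, and the opposite inclusion is clear.
\end{proof}

\subsection{Proof of Theorem \ref{thm:duality}}

We have proved (\ref{item:dual}), (\ref{item:FM}), and (\ref{item:bidual}) for
regular surfaces over separably closed fields.
The last assertion of (\ref{item:dual}) follows over any field, since regularity
can be checked over the separable closure.

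For general $A$, choose an isomorphism $A_L \cong X_L$ with $X$ regular over a
separably closed field.
Then $\hat{A}_L \cong \hat{X}_L$, so $\hat{X}$ is a regular twisted form of
$\hat{A}$.
The other assertions of (\ref{item:dual}), (\ref{item:FM}), and
(\ref{item:bidual}) are insensitive to field extensions, by
Lemma \ref{lem:base change} in the case of the equivalence.
They are also independent of the base point, since changing it twists $\cP$ by a
line bundle on the dual and composes $\iota$ with a translation.
Hence they pass from $X$ to $A$.

Over the separable closure $K^{\mathrm s}$ we may choose $x_0$ and transport the
action of $G$ on the dual of $\hat{A}$ to $A$ by means of $\iota$.
For $x, y \in A^{\sm}(K^{\mathrm s})$, the unique element of $G$ taking $y$ to $x$
is the class of $\cQ_x \otimes \cQ_y^{-1}$.
This class does not depend on $x_0$ or on $\cP$.
Since $K^{\mathrm s}$-points are dense in $G \times A$, the action is Galois
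equivariant and descends to $K$.
This proves (\ref{item:group}). \qed

\section{The possible characteristics} \label{sec:characteristic}

\begin{thm} \label{thm:characteristic}
Let $A$ be an abelian-like surface over a field $K$ of characteristic $p > 0$, and
let $G = \Pic^0_{\hat{A}}$.
\begin{enumerate}
\item \label{item:congruence}
$G_{\bar{K}}$ is an extension of an abelian variety by a smooth connected
unipotent group, whose dimension $u$ satisfies $(p - 1) \mid 2u$.
In particular, if $p \geq 7$, then $A$ is a torsor under an abelian surface.
\item \label{item:existence}
Each of the pairs $(p, u) = (2, 1), (3, 1), (2, 2), (3, 2), (5, 2)$ is realized by
a regular abelian-like surface.
\end{enumerate}
\end{thm}

Note that $A$ is smooth if and only if $G$ is proper, that is, if and only if
$u = 0$.

\begin{cor} \label{cor:birational}
Let $Y$ be a regular surface of Kodaira dimension $0$ over any field, with
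$h^2(\cO_Y) = 1$ and $h^1(\cO_Y) = \dim \Pic_Y = 2$.
Then $Y$ is birational to a torsor under a smooth connected commutative group.
This group is an abelian surface unless the characteristic is $2$, $3$, or $5$.
\end{cor}

\begin{proof}
By the minimal model program and abundance for surfaces over arbitrary fields
\cite{Tan18, Tan20}, $Y$ is birational to a regular surface $X$ whose canonical
class is torsion.
Since $h^0(\omega_X) = 1$, we have $\omega_X \cong \cO_X$.
So $X$ is abelian-like, and we apply Theorems \ref{thm:duality} and
\ref{thm:characteristic}.
In characteristic $0$, $X$ is smooth and hence the group is proper.
\end{proof}

\subsection{Proof of Theorem \ref{thm:characteristic}(\ref{item:congruence})}

\begin{lem} \label{lem:rigidity}
Let $W$ be a regular surface, $U \subset W$ a dense open subset, and $H$ a smooth
connected algebraic group.
A line bundle on $W \times H$ that is trivial on $U \times H$ and on
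$W \times \{0\}$ is trivial.
\end{lem}

\begin{proof}
The scheme $W \times H$ is regular and $H$ is geometrically integral.
So the line bundle is given by a divisor $\sum a_i (C_i \times H)$, where the
$C_i$ are the curves in $W \setminus U$.
It is therefore the pullback of its restriction to $W \times \{0\}$.
\end{proof}

We may assume that $A = X$ is regular and $K$ is separably closed.
We identify $X^{\sm}$ with $G$, and we write $P = \Pic^0_X$.

Suppose $G_{\bar{K}}$ contains a copy of $\Gm$.
This subgroup is the closure of its torsion points of order prime to $p$, which
are $K$-rational.
So it comes from a subgroup $\Gm \subset G$.
The torsor $G \to G/\Gm$ is Zariski locally trivial, and hence $X$ is birational
to $\bP^1 \times B$ for a regular projective curve $B$.
This contradicts $h^2(\cO_X) = 1$.
By Chevalley's theorem, $G_{\bar{K}}$ is an extension of the stated form.

In particular $G_{\bar{K}}$ has no nontrivial character, so every unit on $G$ is
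constant by Rosenlicht's lemma.
Hence a generator $\theta$ of $H^0(X, \omega_X)$ restricts to an invariant
$2$-form on $G$.

Let $n$ be an integer prime to $p$.
Multiplication $[n] \colon G \to G$ is finite \'etale of degree $n^{4 - 2u}$, and
$[n]^* \theta = n^2 \theta$.
Choose a composite $\rho \colon W \to X$ of blow-ups at closed points outside $G$
such that $[n]$ extends to a morphism $f \colon W \to X$.
Since $[n]$ is finite, $f^{-1}(G) = G$.

By the definition of the group law, we have
$([n] \times 1)^* \cP \cong \cP^{\otimes n}$ on $G \times P$.
Lemma \ref{lem:rigidity} gives
\[
(f \times 1)^* \cP \cong (\rho \times 1)^* \cP^{\otimes n}
\quad \text{on } W \times P.
\]
Thus $f^* = n \rho^*$ as homomorphisms $P \to \Pic_W$.
Passing to tangent spaces, we get $f^* = n \rho^*$ on $H^1(X, \cO_X)$.
By Serre duality, $H^2(X, \cO_X)$ is spanned by a product of two classes in
$H^1(X, \cO_X)$.
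Hence $f^* = n^2 \rho^*$ on $H^2(X, \cO_X)$.
Dually, the trace maps $H^0(W, \omega_W) \to H^0(X, \omega_X)$ satisfy
$f_* = n^2 \rho_*$.

The map $\rho_*$ is bijective, so $\theta|_G$ extends to a section of $\omega_W$.
We evaluate both traces on this section and restrict to $G$:
\[
n^2 \theta = \Tr_{[n]}(\theta) = n^{-2} \Tr_{[n]}([n]^* \theta)
= n^{2 - 2u} \theta.
\]
Therefore $n^{2u} = 1$ in $\bF_p$.
Taking for $n$ a primitive root modulo $p$, we obtain $(p - 1) \mid 2u$. \qed

\subsection{Proof of Theorem \ref{thm:characteristic}(\ref{item:existence})}

\begin{example}[$p = 2, 3$]
Let $K = \bF_p(s, t)$, and let $C_s$ and $C_t$ be the quasi-elliptic curves
$y^2 = x^3 + s$ and $y^2 = x^3 + t$.
For an elliptic curve $E$, the surface $E \times C_t$ is regular and abelian-like,
with $u = 1$.
The surface $C_s \times C_t$ is also regular.
Indeed, the product of the two affine curves is a localization of
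$\bA^4_{\bF_p}$, and at every other point one of the factors is smooth.
It is abelian-like with $u = 2$.
\end{example}

\begin{example}[$p = 5$] \label{ex:five}
We imitate the construction of the Jacobian of a curve of genus $2$ from its
symmetric square.
Let $K = \bF_5(t)$, and let $C$ be the regular projective curve $y^2 = x^5 + t$.
It has $h^1(\cO_C) = 2$, and it is smooth except at the point $c$ where $y = 0$.
Let $\sigma$ exchange the factors of $C \times C$, and put
$\Sigma = (C \times C)/\sigma$.
Taking $\sigma$-invariants in the K\"unneth formula gives
$h^i(\cO_{\Sigma}) = 1, 2, 1$.
Away from $(c, c)$, the surface $C \times C$ is regular and $\sigma$ is a
reflection along the diagonal, so $\Sigma$ is regular there.

On the affine part of $C \times C$, put
\[
x = \frac{x_1 + x_2}{2}, \quad z = x_2 - x_1, \quad a = y_2 - y_1, \quad
b = y_2 + y_1.
\]
Let $S$ be the affine variety $ab = z^5$ over $\bF_5$.
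The affine part of $C \times C$ is the generic fiber of
\[
S \times \bA^1_x \to \bA^1_t, \qquad t = (a^2 + b^2)/4 - x^5,
\]
and $\sigma$ acts by $(a, b, z, x) \mapsto (-a, b, -z, x)$.
The quotient $S/\sigma$ is toric.
In the coordinates $(\ord a, \ord z)$, its lattice of cocharacters is
$\bZ^2 + \bZ(\frac12, \frac12)$.
Its cone is spanned by $(0, 1)$ and $(\frac52, \frac12)$, which correspond to the
graph of the hyperelliptic involution and to the diagonal.
Inserting the rays $(\frac12, \frac12)$ and $(\frac32, \frac12)$ resolves
$S/\sigma$.
This yields a regular surface $W \to \Sigma$.
We have $h^i(\cO_W) = 1, 2, 1$ because toric singularities are rational.

Consider the $\sigma$-invariant form $\theta = z \, dx_1 \wedge dx_2/(y_1 y_2)$.
Its divisor on $C \times C$ is the sum of the diagonal and the graph.
On the affine part, $\theta$ is $z$ times a generator of the dualizing sheaf, and
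$\omega_S$ is generated by $z \, d\log a \wedge d\log z$.
So $\theta$ has order $2j - 1$ along the divisor of $W$ given by a primitive
vector $(i, j)$.
Its divisor on $W$ is therefore the strict transform $R$ of the image of the
graph.
The curve $R$ is regular with function field $K(x)$, so $R \cong \bP^1_K$.
Adjunction gives $R^2 = -1$.
Contracting $R$, we obtain a regular surface $X$ with $\omega_X \cong \cO_X$ and
$h^1(\cO_X) = 2$.

For a family $\cL$ of line bundles on $C$, the sheaf $\cL \boxtimes \cL$ descends
to $\Sigma$.
This defines a homomorphism $\Pic^0_C \to \Pic^0_W$.
Restriction to the image of $\{\infty\} \times C$ shows that it is injective.
Hence $\dim \Pic_X = \dim \Pic_W = 2$, and $X$ is abelian-like.
Since $X_{\bar{K}}$ is rational, $u = 2$.
\end{example}

\section{Inseparable Kummer surfaces} \label{sec:Kummer}

In this section $k$ is an algebraically closed field of characteristic $2$, and we
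use the terminology of \cite{Mat24}.
A \emph{Kummer structure} on a K3 surface consists of $16$ smooth rational curves
whose classes span a lattice with saturation one of the five Kummer lattices, of
type $16A_1$, $4D_4$, $2D_8$, $1D_{16}$, or $2E_8$.
For $16$ disjoint curves, the lattice has index at most $2^5$ in its saturation,
with equality exactly when they form a Kummer structure
\cite[Propositions 2.16 and 3.1]{Mat24}.

Contracting a Kummer structure on a supersingular K3 surface over $k$ gives a
\emph{contracted inseparable Kummer surface} $Z$.
Matsumoto \cite[Definition 7.2]{Mat24} attaches to it a covering
$\pi \colon A \to Z = A/\Gamma$, where $\Gamma = \mu_2$ for type $16A_1$ and
$\Gamma = \alpha_2$ for the other types.

\begin{thm} \label{thm:coverings}
This covering $A$ is abelian-like in the sense of
Definition \ref{def:abelian-like}.
Take a point over $\Sing(Z)$ as the origin.
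Then the group $A^{\sm}$ of Theorem \ref{thm:duality} is isomorphic to
$\Ga^{\oplus 2}$, and $\Gamma$ acts on it by group automorphisms.
\end{thm}

In particular the fixed scheme of $\Gamma$ is a subgroup scheme, as in
\cite[Theorem 7.1]{Mat24}.

\begin{thm} \label{thm:Kummer}
Let $C_1, \dots, C_{16}$ be disjoint smooth rational curves on a supersingular K3
surface $\tilde{Z}$ over $k$, whose sum is divisible by $2$ in $\Pic(\tilde{Z})$.
Let $Z$ be their contraction and $\pi \colon A \to Z$ the associated
$\mu_2$-covering.
The following are equivalent.
\begin{enumerate}
\item \label{condi:Kummer} The curves $C_i$ form a Kummer structure.
\item \label{condi:smooth} $\Pic_A$ is smooth.
\end{enumerate}
In this case $\hat{Z} = \hat{A}/\mu_2$ is a contracted inseparable Kummer surface
of type $16A_1$ with covering $\hat{A}$, and the same construction applied to
$\hat{Z}$ returns $Z$.
\end{thm}

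In the situation of either theorem, the following hold by
\cite[Proposition 4.10 and Remark 4.11]{Mat24}.
The surface $A$ is integral and Gorenstein, with $\omega_A \cong \cO_A$ and
$h^1(\cO_A) = 2$.
The map $\pi$ is a $\Gamma$-torsor over $Z^{\sm}$.
The points over $\Sing(Z)$ are smooth points of $A$, and hence they are fixed by
$\Gamma$.

\subsection{A regular twisted form}

\begin{lem} \label{lem:twist}
In the situation of either theorem, let $K = k(\tau)$, and regard
$T = \Spec K(\sqrt{\tau})$ as a $\Gamma$-torsor over $K$.
Then $X = (A \times T)/\Gamma$ is a regular twisted form of $A$.
\end{lem}

\begin{proof}
The scheme $X$ is finite over $Z_K$ and becomes isomorphic to $A$ over
$K(\sqrt{\tau})$.
In particular it is smooth at the points over $\Sing(Z)$.
Over a small open subset $U \subset Z^{\sm}$, the torsor $A$ is given by
$z^2 = f$, where $f$ is a unit if $\Gamma = \mu_2$.
Then $X$ is given by $z^2 = \tau f$ if $\Gamma = \mu_2$, and by $z^2 = f + \tau$
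if $\Gamma = \alpha_2$.
Solving for $\tau$, we see that this part of $X$ is a localization of the smooth
variety $U \times \bA^1_z$.
\end{proof}

Suppose that $A$ is abelian-like, and choose an origin $x_0$ over $\Sing(Z)$.
The group scheme $\Gamma$ acts on $\cPic_A$ by functoriality.
It preserves $\Pic^0_A$, on which it acts by group automorphisms, and hence it
preserves the schematic closure $\hat{A}$.
The normalized Poincar\'e sheaf is unique and $x_0$ is fixed.
Therefore the isomorphism $\iota$ of Theorem \ref{thm:duality} is
$\Gamma$-equivariant.
By functoriality again, $\hat{X} = (\hat{A} \times T)/\Gamma$.

\subsection{Proof of Theorem \ref{thm:coverings}}

We construct a $2$-dimensional family of line bundles on $A$.
By \cite[Theorem 6.1 and proof of Theorem 7.1]{Mat24}, we have
$A^{\sm} = \Spec k[x, y]$, where our $x, y$ are the square roots of the
coordinates used there.
The action of $\Gamma$ is given by a scalar multiple of a derivation $D$ of one of
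the following two forms, with $a_i, c \in k$:
\begin{align*}
\text{class 4:} \quad
& Dx = x^4 + a_1 x^2 + a_2 y^2 + c x, &
& Dy = y^4 + a_3 x^2 + a_4 y^2 + c y; \\
\text{class 2:} \quad
& Dx = y^8 + a_1 y^4 + a_2 y^2 + c x, &
& Dy = x^2 + a_3 y^2 + c y.
\end{align*}
In both cases $D^2 = cD$.
Let $\eta$ be the rational $1$-form on $Z$ satisfying $(Dr)^2 \eta = d(r^2)$ for
all $r \in k(A)$ \cite[Proposition 2.3]{Mat24}.
Put
\[
V = \langle x, y, x^2, y^2 \rangle_k \ \text{ (class 4)}, \qquad
V = \langle x, y, y^2, y^4 \rangle_k \ \text{ (class 2)}.
\]
By \cite[Sections 6.3 and 6.4]{Mat24}, the form $h^2 \eta$ is regular on $Z^{\sm}$
for every $h \in V$.

For a function $h$, we have the identity of operators
\begin{equation} \label{eq:curvature}
(D + h)^2 = c (D + h) + \psi(h), \qquad \psi(h) = D(h) + h^2 + c h.
\end{equation}
For $(\lambda, \nu) \in \bA^2$, put
\[
h =
\begin{cases}
\lambda^2 x + \lambda x^2 + \nu^2 y + \nu y^2 & (\text{class 4}), \\
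\lambda^2 x + \lambda^4 y + \nu y^2 + \lambda y^4 & (\text{class 2}).
\end{cases}
\]
In $D(h) + h^2$, the terms $x^4, y^4$ (resp.\ $x^2, y^8$) cancel.
Hence both $h$ and $\psi(h)$ belong to $V$.

Let $Y$ be the normalization of $A$; it is homeomorphic to $A$ and to $Z$.
We claim that
\[
\cL_h = \{ r \in \cO_Y \mid (D + h) r \in \cO_Y \}
\]
is an invertible $\cO_A$-module, locally generated by a unit of $\cO_Y$.
On $A^{\sm}$ it equals $\cO_A$, so we work near a point over $Z^{\sm}$.

There $Y$ and $A$ are flat of degree $2$ over $Z$.
So we can write $\cO_Y = \cO_Z \oplus \cO_Z w$ and
$\cO_A = \cO_Z \oplus \cO_Z g w$, with $g, w^2 \in \cO_Z$ and with $w$ vanishing
at the given point.
The action is free, so $e = D(gw) = g D(w)$ is a unit.
It follows that
\begin{equation} \label{eq:order}
\cO_A = \{ r \in \cO_Y \mid Dr \in \cO_Y \}.
\end{equation}
We have $\eta = (g/e)^2 d(w^2)$, and $d(w^2)$ has only isolated zeros because $Y$
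is normal.
Hence $g V \subset \cO_Y$.
Thus
\[
s = g (D + h) w = e + (g h) w
\]
is a unit of $\cO_Y$ near the given point.
Since $Dg = 0$, equation \eqref{eq:curvature} gives
$(D + h) s = c s + g \psi(h) w \in \cO_Y$.
For $r \in \cO_Y$ we have $(D + h)(s r) = r (D + h) s + s Dr$.
By \eqref{eq:order} we conclude that $\cL_h = s \cO_A$, which proves the claim.

The same formulas hold over $k[\lambda, \nu]$, so the $\cL_h$ define a morphism
$\bA^2 \to \Pic^0_A$.
An isomorphism $\cL_h \cong \cL_{h'}$ is multiplication by a global unit on $Y$,
which is a constant.
Then $\cL_h = \cL_{h'}$, so $h - h'$ is regular on $Y$, and hence $h = h'$.
Thus the morphism is injective on points, and $\dim \Pic_A = 2 = h^1(\cO_A)$.
By Lemma \ref{lem:twist}, $A$ is abelian-like.
Since $\iota$ is equivariant, $\Gamma$ acts on $A^{\sm}$ by group automorphisms.

It remains to identify the group.
As $s^2 \in \cO_Z^*$, each $\cL_h^{\otimes 2}$ is trivial.
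So $\Pic^0_A$ is killed by $2$.
Pass to a regular twisted form $X$ over a separably closed field, and put
$G = X^{\sm}$ and $P = \Pic^0_X$.
The square of the normalized Poincar\'e sheaf is trivial on $G \times P$.
By Lemma \ref{lem:rigidity} it is trivial on $G \times \hat{X}$.
Hence $G$ is killed by $2$, and so is $A^{\sm}$.
A smooth connected commutative group over $k$ that is killed by $2$ is a vector
group. \qed

\subsection{Proof of Theorem \ref{thm:Kummer}}

The implication (\ref{condi:Kummer}) $\implies$ (\ref{condi:smooth}) is contained
in Theorem \ref{thm:coverings}.
Assume (\ref{condi:smooth}).
Then $A$ is abelian-like by Lemma \ref{lem:twist}.
We count the fixed points of $\mu_2$ on $\hat{A}$.
Weights of $\mu_2$ are taken in $\bZ/2\bZ$.

Let $F$ be the sheaf given by a fixed $k$-point of $\hat{A}$.
The liftings of the $\mu_2$-action to $F$ form a central extension of $\mu_2$ by
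$\Gm$.
Its commutator is a homomorphism from $\mu_2$ to the Cartier dual $\bZ/2\bZ$, so
it vanishes.
The extension is then diagonalizable, and it splits.
Thus $F$ is equivariant.
By Lemma \ref{lem:rank one}, it descends over $Z^{\sm}$ to an MCM sheaf, which is
locally free.
At the remaining points $A$ is smooth, so $F$ is locally free there too.
Hence all fixed points lie in $\Pic^0_A$.

The tangent space at each fixed point is $H^1(A, \cO_A)$.
It has weights $(1, 1)$ because $H^1(Z, \cO_Z) = 0$.
So the fixed points form a finite group, say of order $N$, and their images in
$\hat{Z} = \hat{A}/\mu_2$ are singularities of type $A_1$.
Away from them, $\hat{X} \to \hat{Z}_K$ is a $\mu_2$-torsor, where $X$ is as in
Lemma \ref{lem:twist}.
Since $\hat{X}$ is regular by Theorem \ref{thm:duality}(\ref{item:dual}),
$\hat{Z}$ has no other singular points.

A generator of $\omega_{\hat{A}}$ has weight $1 + 1 = 0$, as one sees at the
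origin. Hence $\omega_{\hat{Z}} \cong \cO_{\hat{Z}}$.
The equivariant isomorphism $\iota$ identifies $H^1(\hat{A}, \cO_{\hat{A}})$ with
$T_{x_0} A$, which has weights $(1, 1)$.
Hence $H^1(\hat{Z}, \cO_{\hat{Z}}) = 0$, and the minimal resolution of $\hat{Z}$
is a K3 surface.

Write $\cO_{\hat{A}} = \cO_{\hat{Z}} \oplus \cL$.
The sheaf $\cL$ is the derived pushforward of a line bundle on the resolution,
whose square is the ideal sheaf of the $N$ exceptional curves.
This line bundle has self-intersection $-N/2$.
By the Riemann--Roch theorem,
\[
0 = \chi(\cO_{\hat{A}}) = 2 + (2 - N/4),
\]
and so $N = 16$.

Each of the $16$ fixed line bundles on $A$ has two linearizations.
Descending them, we obtain a subgroup of order $32$ of
$\Pic(Z^{\sm}) = \Pic(\tilde{Z})/\langle C_1, \dots, C_{16} \rangle$.
Here we use that $A$ is Cohen--Macaulay, so that an equivariant line bundle is
determined by its restriction over $Z^{\sm}$.
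Thus $\langle C_1, \dots, C_{16} \rangle$ has index at least $2^5$ in its
saturation, which proves (\ref{condi:Kummer}).

By the proof of Theorem \ref{thm:coverings}, $\Pic^0_A$ is dominated by $\bA^2$.
So $\hat{Z}$ is unirational, and its resolution is supersingular \cite{Shi74}.
It has $16$ nodes, with associated $\mu_2$-covering $\hat{A}$, and
$\Pic_{\hat{A}}$ is smooth.
By the implication just proved, $\hat{Z}$ is a contracted inseparable Kummer
surface.
The last assertion follows from the equivariance of $\iota$. \qed

\section{Final remarks} \label{sec:final}

\subsection{The hypothesis on the Picard scheme}

The smoothness of $\Pic_A$ cannot be replaced by $h^1(\cO_A) = 2$ alone.
In characteristics $2$ and $3$ there are smooth bielliptic and quasi-bielliptic
surfaces with trivial canonical bundle and $h^1(\cO) = 2$ \cite{BM76, BM77}.
Theorem \ref{thm:Kummer} shows that, among the $\mu_2$-coverings attached to even
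sets of $16$ nodes, the Kummer lattice detects the same distinction between smooth
and non-reduced Picard schemes.

\subsection{What is not proved}

We do not classify abelian-like surfaces up to isomorphism, and we do not treat
geometrically non-reduced surfaces.
The method is specific to dimension $2$: in Lemma \ref{lem:rank one} and
Proposition \ref{prop:regular}, all $\Ext$ groups are determined by $\Hom$, Serre
duality, and the Euler characteristic.
We do not know whether Theorem \ref{thm:duality} has an analogue in higher
dimension.

\end{document}
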